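\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\TIM}{\mathbf{TIM}}
\newcommand{\IC}{\mathbf{IC}}
\def\QED{\mbox{\rule[0pt]{1.5ex}{1.5ex}}}

\title{The Index Coding Bound on Topological Interference\\
Management through a Single Channel Output}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
While topological interference management concerns distributed transmitters and
noisy receivers, Jafar showed that it is bounded by a centralized, noiseless
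problem: the degrees of freedom (DoF) region of a partially connected wireless
network, and the normalized capacity region of its wired counterpart, lie inside
the capacity region of the index coding problem with the complementary graph. The
original proof removes the noise through the network equivalence theorem of
Koetter, Effros and M\'edard. A direct one-page proof is given here, which needs
neither network equivalence nor any other form of channel simulation. Fano's
inequality yields a single channel output that is decoded correctly for many
message tuples. Translates of this set of tuples cover the message space, and
naming a translate is an index code. The same argument handles wired, wireless and
symmetric multiple antenna networks, with arbitrary demands and non-linear codes.
It produces zero-error index codes. For $S$ sources it also lowers the finite SNR
factor in the bound from $\log(1+S^2\SNR)$ to $\log(1+S\,\SNR)$, which is the best
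factor valid for all topologies.
\end{abstract}

\section{Introduction}
Topological interference management, introduced by Jafar in \cite{Jafar}, asks what
rates a network supports when its transmitters know which links are present but
not the coefficients on those links. The main theorem of that work
\cite[Theorem 4.1]{Jafar} relates this question to the index coding problem of
Birk and Kol \cite{Birk_Kol}. Give each destination, as side information, the
messages of the sources that it cannot hear, and replace the whole channel with one
noiseless broadcast link. The theorem says that no normalized rates are lost.
Every converse for index coding therefore becomes a converse for interference
networks. Our purpose is to give an elementary proof of this theorem.

\subsection{Wired and Wireless Networks}
The starting point in \cite{Jafar} is that a code designed without channel
knowledge must work, in particular, when all links that are present have the same
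gain. Each destination can then rebuild its own observation from the sum of
\emph{all} transmitted signals, by subtracting those of the sources that it cannot
hear. In a wired network this sum is a string over a finite field. It can be sent
over the broadcast link as it is, and the proof is finished.

The difficulty lies in the wireless case, where the common signal is a complex
vector with Gaussian noise. Simply rounding it is not justified, because an
arbitrary decoder need not tolerate any change in the distribution of its input.
The proof in \cite{Jafar} passes to a cooperative multiple input single output
channel and then invokes the network equivalence theorem
\cite{Koetter_Effros_Medard} to exchange that channel for a bit pipe. That theorem
is a substantial result in its own right. It is proved by stacking many copies of
the network and emulating the noisy channel across the stack with source codes and
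typicality arguments. One could substitute a later one-shot simulation result, the
strong functional representation lemma of Li and El Gamal \cite{Li_ElGamal}. The
work then moves to a Poisson process construction and the analysis of its
description length.

\subsection{One Output is Enough}
Simulation reproduces the distribution of the channel output, which is more than
the theorem needs. An index coding encoder knows all the messages, so it only needs
\emph{some} output on which the decoders give the right answers. In fact one output
$\by^*$, agreed upon in advance, will do. Let $A$ be the set of message tuples that
all destinations decode correctly from $\by^*$ and their side information. The
encoder announces a shift that moves the actual message tuple into $A$, and the
destinations decode the shifted messages and undo the shift. Thus no description of
a complex vector is ever sent. All that remains is to show that $A$ can be chosen
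large, and that few shifts are then needed.

\subsection{Relationship to Prior Work}
The theorem, the choice of equal gains, and the subtraction of unheard signals are
due to Jafar \cite{Jafar}. That one large set of mutually non-confusable message
tuples gives a short index code is due to Alon, Hassidim, Lubetzky, Stav and
Weinstein \cite[Theorem 1.1]{Alon}. They use the translation symmetry of the
confusion graph together with the classical covering bound for chromatic numbers
(see \cite{Lovasz}), and our covering step is their argument written out.
Arbabjolfaei and Kim \cite{Arbabjolfaei_Kim} extend the confusion graph description
to full capacity regions. Closest in spirit is the work of Langberg and Effros
\cite{Langberg_Effros} on zero-error coding and edge removal. They freeze the value
carried by a noiseless edge, and they pre-encode messages to steer them into a set
on which a code succeeds.

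The contribution here is to freeze the output of the \emph{noisy} channel. The
standard list form of Fano's inequality measures the cost of doing so by mutual
information, and the continuous alphabet ceases to matter. We are not aware of an
earlier proof of the wireless bound that avoids channel simulation. None of the
results above is used as a black box. Apart from basic properties of entropy, the
only fact we quote is that the Gaussian distribution maximizes differential entropy
for a given variance.

\section{Problem Statement}\label{sec:problem}
We use the model of \cite{Jafar}. An instance
$\TIM(\cT,\cW(S),\cW(D),\mathbb{F})$, with sources $S_1,\dots,S_S$ and destinations
$D_1,\dots,D_D$, consists of the following data.
\begin{enumerate}
\item A matrix $\cT=[t_{ij}]\in\{0,1\}^{D\times S}$, where $t_{ij}=1$ means that
$D_i$ hears $S_j$.
\item A partition of a finite set $\cW$ of messages into the sets $\cW(S_j)$ held
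by the sources.
\item Arbitrary subsets $\cW(D_i)\subseteq\cW$ demanded by the destinations.
\item A field $\mathbb{F}$, either $\mathbb{C}$ or a finite field $\mathbb{GF}$.
\end{enumerate}
The message sets stay fixed throughout, so we write $\TIM(\cT,\mathbb{F})$. The
base of $\log$ is $2$.

\bigskip
\noindent{\bf Channel:} At time $n$, destination $D_i$ observes
\begin{equation}
y_i(n)=\sum_{j:\,t_{ij}=1}h_{ij}x_j(n)+z_i(n),
\end{equation}
where the coefficients $h_{ij}$ do not change with time.

\bigskip
\noindent{\bf Achievable Rates:} In a code of length $N$ with rates $R(W)$, in bits
per channel use, the messages are independent and each $W$ is uniform over
$M(W)=\lceil 2^{NR(W)}\rceil$ values. Each source maps its own messages to $N$
symbols, and each destination estimates its demands from its $N$ observations. The
rates are achievable if the probability that some estimate is wrong can be made to
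vanish as $N\to\infty$. The capacity region $\cC$ is the closure of the set of
achievable rate tuples.

\bigskip
\noindent{\bf Channel State Information:} The sources know only the topology, so a
code must be reliable for every choice of coefficients that the model allows. The
destinations also know their desired coefficients. The proof is unchanged if they
know all coefficients.

\subsection{Wireless Networks}
Here $\mathbb{F}=\mathbb{C}$ and the noise is i.i.d.\ $\mathcal{N}^c(0,N_o)$,
independent of the messages. Source $S_j$ obeys
$\E\sum_{n=1}^N|x_j(n)|^2\le NP_j$, with the expectation taken over its messages.
Desired links satisfy $|h_{ij}|^2P_j/N_o\ge\SNR$, and the remaining links that are
present have unknown non-zero coefficients. As in \cite{Jafar}, the converse uses
just one of the allowed realizations,
\begin{equation}\label{eq:gains}
h_{ij}=t_{ij}\sqrt{\SNR\,N_o/P_j}.
\end{equation}
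We write $\cC_{\SNR}$ for the capacity region at a given $\SNR>0$. The region
$\mathcal{DOF}$ is the closure of the set of limits
$\lim_{\SNR\to\infty}R_{\SNR}/\log\SNR$, where $R_{\SNR}$ is a rate tuple
achievable at that SNR.

\subsection{Wired Networks}
Here $\mathbb{F}=\mathbb{GF}$, there is no noise, and the links that are present
have arbitrary non-zero coefficients. In particular $h_{ij}=t_{ij}$ is allowed.

\section{Results}
Let $\overline{\cT}=[1-t_{ij}]$, and let $\IC(\overline{\cT})$ be the index coding
problem with the same message sets in which $D_i$ knows $\cW(S_j)$ exactly when
$t_{ij}=0$. Appendix~\ref{app:ic} gives the definitions, and all proofs are in
Appendix~\ref{app:proofs}.

\subsection{Index Coding as an Outer Bound}
\begin{theorem}\label{thm:main}
For every topology and all message sets,
\begin{align}
\text{Wireless:}&&\mathcal{DOF}\big(\TIM(\cT,\mathbb{C})\big)
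&\subseteq\cC\big(\IC(\overline{\cT})\big),\label{eq:dof}\\
\text{Wired:}&&\cC\big(\TIM(\cT,\mathbb{GF})\big)
&\subseteq\log|\mathbb{GF}|\cdot\cC\big(\IC(\overline{\cT})\big).\label{eq:wired}
\end{align}
Moreover, at every $\SNR>0$,
\begin{equation}\label{eq:finite}
\cC_{\SNR}\big(\TIM(\cT,\mathbb{C})\big)\subseteq
\log(1+S\,\SNR)\cdot\cC\big(\IC(\overline{\cT})\big).
\end{equation}
All three inclusions hold even if index codes are required to have zero error.
\end{theorem}

Inclusions \eqref{eq:dof} and \eqref{eq:wired} are exactly
\cite[Theorem 4.1]{Jafar}, with the wired normalization written out. The proof
given there also yields \eqref{eq:finite} with $S^2$ in place of $S$, and this is
what underlies its constant gap results. The extra factor of $S$ is the beamforming
gain of cooperating sources. It does not arise here, because we bound the mutual
information while the sources are still independent.

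{\it Remark:} No smaller factor in \eqref{eq:finite} works for all topologies. Take
the fully connected $S$ user interference channel. Its index coding problem has no
side information, so the sum rate there is at most $1$. On the wireless side, as
noted in \cite{Jafar}, letting the sources take turns at power $SP_j$ gives sum rate
$\log(1+S\,\SNR)$.

\subsection{Example}
The smallest interesting case shows what the construction does. Take two wired
links that do not interfere, each carrying one uncoded symbol $w_i\in\mathbb{GF}$.
In the index coding problem each destination knows the other's symbol. Handed the
fixed output $\by^*=0$, destination $D_1$ subtracts $w_2$ and declares $-w_2$, while
$D_2$ declares $-w_1$. Both are right precisely on
$A=\{(w_1,w_2):w_1+w_2=0\}$. The shift $(-c,0)$ moves $(w_1,w_2)$ into $A$ when
$c=w_1+w_2$. Announcing the shift is therefore the familiar index code that
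broadcasts the sum. For a general code $A$ need not be a subgroup, and random
translates take the place of cosets.

\subsection{Linear Schemes}
The outer bound has a companion statement for linear schemes. It is immediate from
the definitions, as observed in \cite{Jafar}, and we record it only for
completeness.

\begin{theorem}[{\cite[Theorem 4.2]{Jafar}}]\label{thm:linear}
Linear schemes over $\mathbb{F}$ achieve the same normalized rate (DoF) tuples in
$\TIM(\cT,\mathbb{F})$ as in $\IC(\overline{\cT})$.
\end{theorem}

\subsection{MIMO}
Suppose that every wireless node has $\Gamma$ antennas. The coefficients become
$\Gamma\times\Gamma$ matrices $H_{ij}$, and $P_j$ bounds the total power of $S_j$.
Every singular value $\lambda$ of a desired link satisfies
$\lambda^2P_j/(\Gamma N_o)\ge\SNR$, and DoF are measured in units of
$\Gamma\log\SNR$. The symmetric MIMO bound of \cite{Jafar} follows from the same
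proof.

\begin{corollary}\label{cor:mimo}
With $\Gamma$ antennas at every node, \eqref{eq:dof} remains true, and
\eqref{eq:finite} holds with the factor $\Gamma\log(1+S\,\SNR)$.
\end{corollary}

\section{Discussion}
Network equivalence applies to arbitrary networks of point to point channels, and
its proof has to accommodate whatever the other nodes may do with a channel output.
Two features of index coding make this generality unnecessary. One encoder sees all
the messages, and the demands and side information are preserved when the messages
are shifted. The channel then enters the argument only through one mutual
information.

The limits of the argument should also be noted. The gain in simplicity concerns
the wireless bound, since the wired bound was already elementary. The output
$\by^*$ and the shifts are shown to exist, but no efficient way to find them is
given. Like the original proof, ours depends on the equal gain realization being
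allowed, so it makes no claim about codes that must work only for almost all
coefficients. Finally, it does not address the reverse inclusion for non-linear
index codes.

\bigskip
\section*{Appendix}
\appendix

\section{Index Coding Problem}\label{app:ic}
The problem $\IC(\mathcal{A})$ has the message sets of Section~\ref{sec:problem}
and an antidote matrix $\mathcal{A}=[a_{ij}]\in\{0,1\}^{D\times S}$. Destination
$D_i$ knows $\cW(S_j)$ in advance whenever $a_{ij}=1$. These known messages are its
\emph{antidotes}.

\bigskip
\noindent{\bf Achievable Rates:} A single encoder maps all messages to a string of
$\ell$ bits, which reaches every destination. Each destination estimates its
demands from this string and its antidotes. If $W$ takes $M(W)$ values, its rate is
$\log M(W)/\ell$. The region $\cC(\IC(\mathcal{A}))$ is the closure of the set of
rate tuples achievable with vanishing error probability. A zero-error code can be
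repeated any number of times, so its rate tuple always belongs to this region.

\bigskip
\noindent{\bf Linear Scheme:} Say that a message of $S_j$ is \emph{present} at
$D_i$ if $t_{ij}=1$ in the interference network, or if $a_{ij}=0$ in the index
coding problem. In either problem, a linear scheme with normalized rates (DoF)
$L(W)/N$ is defined in \cite{Jafar} by precoders
$\mathbf{V}(W)\in\mathbb{F}^{N\times L(W)}$ and combiners
$\mathbf{U}_i(W)\in\mathbb{F}^{L(W)\times N}$ such that, for every $i$, every
$W\in\cW(D_i)$, and every other message $W'$ present at $D_i$,
\begin{equation}\label{eq:linear}
\det\big(\mathbf{U}_i(W)\mathbf{V}(W)\big)\ne0,\qquad
\mathbf{U}_i(W)\mathbf{V}(W')=0.
\end{equation}

\section{Proofs}\label{app:proofs}

\subsection{Proof of Theorem \ref{thm:main}}\label{proof:main}
Let $R$ be achievable, and take a code of length $N$ for it with error probability
$\epsilon<1/D$. Regard each message $W$ as a residue modulo $M(W)$. The message
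tuple $\bW$ is then uniform on the group $G=\prod_{W\in\cW}\mathbb{Z}_{M(W)}$.

In the wired case set $h_{ij}=t_{ij}$. In the wireless case use the gains
\eqref{eq:gains}, divide the outputs by $\sqrt{N_o}$, and absorb the factor
$\sqrt{\SNR/P_j}$ into the codewords of $S_j$. In both cases $D_i$ applies a decoder
$g_i$ to $\sum_{j:\,t_{ij}=1}\bx_j(\bW)+\bZ_i$, where $\bx_j(w)\in\mathbb{F}^N$
depends only on the coordinates of $w$ in $\cW(S_j)$. In the wired case $\bZ_i=0$.
In the wireless case $\bZ_i\sim\mathcal{N}^c(0,\mathbf{I}_N)$ and
$\E\|\bx_j(\bW)\|^2\le N\,\SNR$. Let $C_o=\log|\mathbb{GF}|$ in the wired case and
$C_o=\log(1+S\,\SNR)$ in the wireless case.

\begin{enumerate}
\item {\bf The sum of all signals carries at most $NC_o$ bits.} Let
\[
\bY=\sum_{j=1}^S\bx_j(\bW)+\bZ,
\]
where $\bZ$ is independent of $\bW$ and distributed as the $\bZ_i$. Then
$I(\bW;\bY)\le NC_o$. In the wired case this holds because $\bY\in\mathbb{GF}^N$.
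In the wireless case the summands are independent, so
$\E\|\bY-\E\bY\|^2\le N(1+S\,\SNR)$. A random vector in $\mathbb{C}^N$ with total
variance at most $N\sigma^2$ has differential entropy at most $N\log(\pi e\sigma^2)$
\cite[Chapter 8]{Cover_Thomas}. Since $h(\bZ)=N\log(\pi e)$, we get
$I(\bW;\bY)=h(\bY)-h(\bZ)\le NC_o$.

\item {\bf One output serves many message tuples.} Write $w_{D_i}$ for the
coordinates of $w$ demanded by $D_i$. For $\by\in\mathbb{F}^N$ define
\begin{equation}\label{eq:A}
A(\by)=\Big\{w\in G:\ g_i\Big(\by-\sum_{j:\,t_{ij}=0}\bx_j(w)\Big)=w_{D_i}
\text{ for all } i\Big\}.
\end{equation}
At $(w,\by)=(\bW,\bY)$ the argument of $g_i$ is
$\sum_{j:\,t_{ij}=1}\bx_j(\bW)+\bZ$. Jointly with $\bW$, this is distributed as the
actual observation of $D_i$. Hence $\Pr[\bW\notin A(\bY)]\le D\epsilon<1$ by the
union bound. Fix $\by^*$ for which $A=A(\by^*)$ is largest, so that
$A\neq\emptyset$, and let $B$ be the indicator of the event $\bW\in A(\bY)$. Given
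$\bY$, the tuple $\bW$ has at most $|A|$ possible values when $B=1$ and at most
$|G|$ when $B=0$. Therefore
\[
H(\bW|\bY)\le H(B)+H(\bW|\bY,B)\le1+\log|A|+D\epsilon\log|G|.
\]
Step 1 gives $H(\bW|\bY)\ge\log|G|-NC_o$, and so
\begin{equation}\label{eq:large}
\log\frac{|G|}{|A|}\le NC_o+1+D\epsilon\log|G|.
\end{equation}

\item {\bf Naming a shift is an index code.} Let
$m=\big\lfloor\frac{|G|}{|A|}\ln|G|\big\rfloor+1$, and draw $s_1,\dots,s_m$
independently and uniformly from $G$. For a fixed $w$, the probability that no
$w+s_k$ lies in $A$ is
\[
\big(1-|A|/|G|\big)^m\le e^{-m|A|/|G|}<1/|G|.
\]
By the union bound we can fix the shifts so that every $w\in G$ has some $k$ with
$w+s_k\in A$. The encoder broadcasts such a $k$.

Addition in $G$ is coordinatewise, so $D_i$ can compute $\bx_j(w+s_k)$ from $k$ and
its antidotes whenever $t_{ij}=0$. By \eqref{eq:A},
\[
w_{D_i}=g_i\Big(\by^*-\sum_{j:\,t_{ij}=0}\bx_j(w+s_k)\Big)-(s_k)_{D_i}.
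\]
Thus every destination recovers its demands for every $w$.
\end{enumerate}

Since $m\le\frac{|G|}{|A|}(1+\ln|G|)$, inequality \eqref{eq:large} shows that $k$
fits in
\[
\ell=\big\lceil NC_o+1+D\epsilon\log|G|+\log(1+\ln|G|)\big\rceil
\]
bits. As $N\to\infty$ we have $\epsilon\to0$ and $\log|G|=O(N)$, so
$\ell/N\to C_o$. The rates $\log M(W)/\ell$ of these zero-error index codes thus
converge to $R(W)/C_o$. The region $\cC(\IC(\overline{\cT}))$ is closed, so
\eqref{eq:wired} and \eqref{eq:finite} follow. Finally,
$\log(1+S\,\SNR)/\log\SNR\to1$ as $\SNR\to\infty$, so \eqref{eq:finite} and
closedness give \eqref{eq:dof}.\hfill\QED

\subsection{Proof of Theorem \ref{thm:linear}}
When $\mathcal{A}=\overline{\cT}$, we have $a_{ij}=0$ exactly when $t_{ij}=1$. The
same messages are then present at each destination in the two problems, so the same
matrices solve \eqref{eq:linear} in both.\hfill\QED

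\subsection{Proof of Corollary \ref{cor:mimo}}
Choose the allowed realization
$H_{ij}=t_{ij}\sqrt{\Gamma\,\SNR\,N_o/P_j}\;\mathbf{I}_\Gamma$, and list the symbols
of all antennas in one vector. After rescaling, $\bx_j(w)\in\mathbb{C}^{\Gamma N}$,
the noise is $\mathcal{N}^c(0,\mathbf{I}_{\Gamma N})$, and
$\E\|\bx_j(\bW)\|^2\le\Gamma N\,\SNR$. Step 1 of Appendix~\ref{proof:main}, in
dimension $\Gamma N$, gives $I(\bW;\bY)\le NC_o$ with $C_o=\Gamma\log(1+S\,\SNR)$.
The rest of the proof is unchanged, and $C_o/(\Gamma\log\SNR)\to1$.\hfill\QED

\begin{thebibliography}{9}

\bibitem{Jafar}
S.~A. Jafar, ``Topological interference management through index coding,''
\emph{IEEE Trans. Inf. Theory}, vol.~60, no.~1, 2014. Theorem numbers refer to
arXiv:1301.3106.

\bibitem{Birk_Kol}
Y.~Birk and T.~Kol, ``Informed-source coding-on-demand (ISCOD) over broadcast
channels,'' in \emph{Proc. IEEE INFOCOM}, 1998.

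\bibitem{Koetter_Effros_Medard}
R.~Koetter, M.~Effros, and M.~M\'edard, ``A theory of network equivalence, Part I:
Point-to-point channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, no.~2, 2011.
arXiv:1007.1033.

\bibitem{Li_ElGamal}
C.~T. Li and A.~El Gamal, ``Strong functional representation lemma and applications
to coding theorems,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~11, 2018.
arXiv:1701.02827.

\bibitem{Alon}
N.~Alon, A.~Hassidim, E.~Lubetzky, U.~Stav, and A.~Weinstein, ``Broadcasting with
side information,'' in \emph{Proc. IEEE FOCS}, 2008, pp.~823--832. arXiv:0806.3246.

\bibitem{Lovasz}
L.~Lov\'asz, ``On the ratio of optimal integral and fractional covers,''
\emph{Discrete Mathematics}, vol.~13, pp.~383--390, 1975.

\bibitem{Arbabjolfaei_Kim}
F.~Arbabjolfaei and Y.-H. Kim, ``Structural properties of index coding capacity
using fractional graph theory,'' in \emph{Proc. IEEE ISIT}, 2015. arXiv:1504.06761.

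\bibitem{Langberg_Effros}
M.~Langberg and M.~Effros, ``Network coding: Is zero error always possible?'' in
\emph{Proc. Allerton Conference}, 2011. arXiv:1102.3162.

\bibitem{Cover_Thomas}
T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}, 2nd ed.
Wiley, 2006.

\end{thebibliography}

\end{document}
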